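\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Adjoint curves and equivalent conjectures]
{Adjoint curves and equivalent conjectures on blow-ups of $\mathbb P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two equivalences of Laface, Ugaglia and
Vilches for the blow-up of the plane at very general points. All
negative curves are $(-1)$-curves exactly when no nef and big divisor
is asymptotically special, and the SHGH conjecture holds exactly when
no nef class is special. The new step is to build an asymptotically
special divisor from the adjoint of a negative curve of genus one.
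\end{abstract}

\maketitle

\section*{Introduction}

Fix $r\geq 1$ and let $X$ be the complex surface obtained by blowing
up very general points $p_1,\dots,p_r$ of $\mathbb P^2$. Write $H$ for
the class of a line, $E_i$ for the curve over $p_i$, and
$K=-3H+\sum E_i$ for the canonical class. Curves are irreducible and
reduced, and a curve $C$ is \emph{negative} if $C^2<0$. A divisor $D$
is \emph{special} if $h^0(D)$ and $h^1(D)$ are both non-zero. It is
\emph{asymptotically special} if $h^1(nD)>0$ for all $n\gg0$. We are
concerned with three conjectures on $X$:
\begin{enumerate}
\item[(A)] if $D$ is effective and $D\cdot E\geq-1$ for every
$(-1)$-curve $E$, then $D$ is not special;
\item[(B)] every negative curve is a $(-1)$-curve;
\item[(C)] no nef class is special.
\end{enumerate}
Statement (A) is the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH)
conjecture. Harbourne's form of it is the conjunction of (B) and (C),
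see \cite{har} and \cite[\S2]{js}. Statement (B) implies Nagata's
conjecture \cite{chmr}, a proof of which has recently been announced
\cite{oai,tev} and is not used here. Laface, Ugaglia and Vilches found
that (C) implies (B), and established the following two results
\cite[Thms.~1 and~2]{luv}.

\begin{introthm}\label{asymp}
For every $r\geq1$, these conditions on $X$ are equivalent.
\begin{enumerate}
\item Every negative curve is a $(-1)$-curve.
\item No nef and big divisor is asymptotically special.
\end{enumerate}
\end{introthm}

\begin{introthm}\label{nef}
For every $r\geq1$, these conditions on $X$ are equivalent.
\begin{enumerate}
\item The SHGH conjecture is true.
\item No nef class is special.
\end{enumerate}
\end{introthm}

The only earlier proof known to us is the one in \cite{luv}. It first
develops a criterion for asymptotic speciality, using negative
definite configurations of curves, Kawamata--Viehweg vanishing and the
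cohomology of rational cycles. It then excludes negative curves of
genus one, using a degeneration and Kodaira's classification of
elliptic fibres (see Remark~\ref{rem}).

We need neither step. The main observation is that a negative curve $C$
of genus one does not have to be excluded, because it supplies the
divisor we are looking for. Its adjoint system $|K+C|$ has a member
$B$ disjoint from $C$, and one numerical identity shows that $B$ is
big. The moving part of a multiple of $B$ is then nef, big and trivial
on $C$. The restriction sequence to $C$ shows that it is
asymptotically special.

The remaining ingredients are known, and we include their short
proofs. Detecting speciality by restriction to a curve is the method
of special effect curves \cite[\S1.3]{chmr}. Lemma~\ref{zero} and the
degeneration that proves it are in de Fernex \cite[Prop.~2.4]{df}.
Identity \eqref{noether} is a form of Noether's classical inequality,
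which also underlies \cite[Lem.~2.2]{luv}. The implication
$(1)\Rightarrow(2)$ of Theorem~\ref{asymp} is obtained by contracting
curves in \cite[\S3.2]{chmr} and \cite{luv}, and the passage from (B)
and (C) to (A) is standard. We do not discuss the separate theorem of
\cite{luv} on blow-ups of $\mathbb P^n$.

Section~\ref{sec:as} relates negative curves to asymptotic speciality
on any regular surface. Section~\ref{sec:pf} brings in the generality
of the points and proves both theorems.

\section{Negative curves and asymptotic speciality}\label{sec:as}

In this section $S$ is a smooth complex projective surface with
$h^1(\mathcal O_S)=0$. Our goal is the following statement.

\begin{proposition}\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] If every negative curve of $S$ is a $(-1)$-curve, then each
nef and big divisor $D$ has $h^1(nD)=0$ for $n\gg0$.
\item[(ii)] Let $C\subset S$ be a negative curve. If $p_a(C)\geq2$, or
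if $p_a(C)=1$ and $K_S+C$ is big, then $S$ carries an asymptotically
special nef and big divisor.
\end{enumerate}
\end{proposition}

Part (ii) rests on a standard lemma.

\begin{lemma}\label{res}
Let $C\subset S$ be a curve and let $D$ be nef and big. Then
$h^1(nD)\geq h^1(\mathcal O_C(nD))$ for $n\gg0$.
\end{lemma}

\begin{proof}
For $n\gg0$ the class $K_S+C-nD$ meets the nef divisor $D$ negatively,
so it is not effective. Serre duality gives $H^2(nD-C)=0$, and hence
the restriction map $H^1(nD)\to H^1(\mathcal O_C(nD))$ is onto.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
(i) For $n\gg0$ the divisor $nD-K_S$ is big, so it has positive degree
on every curve $G$ with $G^2\geq0$, such a curve being nef. Any other
curve $G$ is a $(-1)$-curve, and $(nD-K_S)\cdot G=nD\cdot G+1>0$. Thus
$nD-K_S$ is ample by the Nakai--Moishezon criterion, and Kodaira
vanishing gives $h^1(nD)=0$.

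(ii) By Lemma~\ref{res} it is enough to find a nef and big divisor $D$
with $h^1(\mathcal O_C(nD))>0$ for all $n$.

If $p_a(C)\geq2$, take an ample divisor $A$ and set
\[
 D:=(-C^2)A+(A\cdot C)C .
\]
This divisor is big, has degree zero on $C$ and has positive degree on
all other curves. Riemann--Roch on $C$ gives
$h^1(\mathcal O_C(nD))\geq p_a(C)-1>0$.

If $p_a(C)=1$, then $\omega_C\simeq\mathcal O_C$. Since
$h^1(K_S)=h^1(\mathcal O_S)=0$, a nowhere vanishing section of
$\omega_C$ lifts to a section of $K_S+C$, whose zero divisor $B$ is
disjoint from $C$. As $B$ is big, some $|kB|$ maps $S$ onto a surface.
Let $F$ be the fixed part of $|kB|$ and set $D:=kB-F$. Then $D$ is
nef, big, effective and supported on $B$. Hence
$\mathcal O_C(nD)\simeq\mathcal O_C$, which has $h^1=1$.
\end{proof}

\section{Proof of Theorems~\ref{asymp} and~\ref{nef}}\label{sec:pf}

Let $U$ be the space of $r$-tuples of distinct points of
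$\mathbb P^2$. A very general $r$-tuple is one outside a countable
union of proper closed subsets of $U$. We use three classical
consequences of this assumption.

\begin{enumerate}
\item[(a)] Reordering the points, or applying the quadratic
transformation centred at $p_1,p_2,p_3$, presents the same surface $X$
as the blow-up of another very general $r$-tuple \cite{nag}. In the
second case the new class of a line is $2H-E_1-E_2-E_3$. (These
operations generate a countable group acting birationally on
$r$-tuples modulo $\mathrm{PGL}_3$, so the excluded set can be taken
invariant.)

\item[(b)] If $X$ contains a rational curve of class $c$, then the
blow-up of every $r$-tuple of $U$ contains an effective divisor of
class $c$ with rational components. Indeed, a limit of $1$-cycles with
rational components has rational components \cite[\S II.2]{kol}. So
the $r$-tuples admitting such a divisor form a closed subset $U_c$ of
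$U$, and we exclude the $U_c$ that are proper.

\item[(c)] If $r\geq9$, then $p_1,\dots,p_9$ lie on a unique cubic
$\Gamma$. It is smooth, it avoids the other points, and
$\mathcal O_\Gamma(3)(-p_1-\dots-p_9)$ is not torsion. (For the last
assertion, move $p_9$ along $\Gamma$.)
\end{enumerate}

\begin{lemma}\label{zero}
A negative curve $C\subset X$ with $p_a(C)=0$ is a $(-1)$-curve.
\end{lemma}

\begin{proof}
Since $C^2+K\cdot C=-2$, it suffices to show that $K\cdot C<0$. On a
smooth cubic $\Delta$ choose points $q_1,\dots,q_r$ so general that
their classes and $\mathcal O_\Delta(1)$ are linearly independent in
$\mathrm{Pic}(\Delta)$. On the blow-up $Y$ of these points, the strict
transform of the cubic, still denoted by $\Delta$, is anticanonical,
and $\mathrm{Pic}(Y)\to\mathrm{Pic}(\Delta)$ is injective. In
particular every curve of $Y$ meets $\Delta$. By (b) the class of $C$
is represented on $Y$ by an effective divisor $C_0$ with rational
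components. None of them is $\Delta$, so
$-K\cdot C=\Delta\cdot C_0>0$.
\end{proof}

\begin{lemma}\label{one}
If $C\subset X$ is a negative curve with $p_a(C)=1$, then $K+C$ is
big.
\end{lemma}

\begin{proof}
Among the presentations of $X$ given by (a), choose one that minimizes
$d:=C\cdot H$, and write
\[
 C\sim dH-\sum_{i=1}^s m_iE_i,
 \qquad d\geq m_1\geq\dots\geq m_s\geq1 .
\]
We have $\sum m_i-3d=K\cdot C=-C^2>0$, so $s\geq4$. Minimality gives
$d\geq m_1+m_2+m_3$. The genus formula
\[
 1=\binom{d-1}{2}-\sum_{i=1}^s\binom{m_i}{2}
\]
yields two further bounds. First, $d\geq4$: otherwise $C$ comes from a
cubic through $s\geq10$ of the points, against (c). Second,
$d-m_1\geq3$: otherwise $m_1=d-2$ and $m_2=1$, and the formula reads
$1=d-2$.

Put $m:=m_3$ and
\[
 L:=K+C-\sum_{i>s}E_i=(d-3)H-\sum_{i=1}^s(m_i-1)E_i .
\]
Then $L\cdot C=(K+C)\cdot C=0$ and $L\cdot E_i=0$ for $i>s$. It follows
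that $L^2=L\cdot K$, and so $mL^2=L\cdot(C+mK)$. With $m_i=0$ for
$i>s$, we have
\[
 C+mK=(d-m_1-m_2-m)H+\sum_{i=1}^2(m_i-m)(H-E_i)
 +\sum_{i=3}^r(m-m_i)E_i .
\]
Intersecting with $L$ gives
\begin{equation}\label{noether}
\begin{split}
 mL^2={}&(d-m_1-m_2-m)(d-3)+\sum_{i=1}^2(m_i-m)(d-m_i-2)\\
 &+\sum_{i=3}^s(m-m_i)(m_i-1),
\end{split}
\end{equation}
where every term is non-negative. If $L^2>0$, then $L$ is big because
$L\cdot H>0$, and therefore $K+C$ is big.

Suppose instead that $L^2=0$. Since $d-3$ and $d-m_i-2$ are positive,
\eqref{noether} forces $d=3m$ and $m_i\in\{1,m\}$ for all $i\leq s$. In
particular $m\geq2$ and $L=(m-1)(3H-E_1-\dots-E_t)$ for some $t$. From
$L^2=0$ we get $t=9$. Hence
\[
 C\sim m\Gamma-\sum_{9<i\leq s}E_i,
\]
where $\Gamma$ is the strict transform of the cubic in (c). Thus
$C\neq\Gamma$ and $C\cdot\Gamma=0$, so the two curves are disjoint.
Then $\mathcal O_\Gamma(m\Gamma)\simeq\mathcal O_\Gamma(C)$ is trivial,
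which contradicts (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymp}]
That (1) implies (2) is Proposition~\ref{main}(i). Conversely, let $C$
be a negative curve that is not a $(-1)$-curve. Lemma~\ref{zero} gives
$p_a(C)\geq1$, and if $p_a(C)=1$ then $K+C$ is big by Lemma~\ref{one}.
So Proposition~\ref{main}(ii) applies and (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nef}]
A special class is effective, and (1) says in particular that no
effective nef class is special. Hence (1) implies (2).

Now assume (2). Large multiples of a nef and big divisor are effective
and nef, so they have $h^1=0$. By Theorem~\ref{asymp}, every negative
curve is a $(-1)$-curve. Let $D$ be an effective divisor with
$D\cdot E\geq-1$ for all $(-1)$-curves $E$. We show that $h^1(D)=0$ by
induction on the number of components of $D$, counted with
multiplicity.

If $D$ is nef, this is (2). Otherwise $D\cdot E<0$ for some curve $E$,
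which must be a negative curve contained in $D$. So $E$ is a
$(-1)$-curve and $D\cdot E=-1$. The sheaf
$\mathcal O_E(D)\simeq\mathcal O_{\mathbb P^1}(-1)$ has no cohomology,
hence the effective divisor $D':=D-E$ has $h^1(D')=h^1(D)$.

It remains to check that $D'$ satisfies the same hypothesis as $D$. We
have $D'\cdot E=0$. Let $E'$ be another $(-1)$-curve. If $E\cdot E'=0$,
then $D'\cdot E'=D\cdot E'\geq-1$. If $E\cdot E'>0$, then $E+E'$ is
nef, and $D'\cdot E'=D'\cdot(E+E')\geq0$.
\end{proof}

\begin{remark}\label{rem}
It is asserted in \cite[Lem.~2.4]{luv} that $X$ has no negative curve
of arithmetic genus one. We neither use nor prove this. The argument in
the arXiv version specializes the points to a cubic $\Delta$, and
deduces from Kodaira's classification that a limit of genus one curves
containing $\Delta$ is a multiple of $\Delta$. That classification
concerns relatively minimal fibrations, and rational tails can occur in
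the limit. For instance, when $r=10$ the curve of class
$3H-E_1-\dots-E_9$ specializes to $\Delta+E_{10}$. This step therefore
seems to need a further argument. The proof above establishes both
theorems without it.
\end{remark}

\begin{thebibliography}{9}

\bibitem{chmr}
C.~Ciliberto, B.~Harbourne, R.~Miranda and J.~Ro\'e,
\emph{Variations on Nagata's conjecture},
A celebration of algebraic geometry, Clay Math. Proc. 18,
Amer. Math. Soc., 2013, 185--203.
Numbering as in arXiv:1202.0475.

\bibitem{df}
T.~de Fernex,
\emph{Negative curves on very general blow-ups of $\mathbb P^2$},
Projective varieties with unexpected properties,
de Gruyter, Berlin, 2005, 199--207.

\bibitem{har}
B.~Harbourne,
\emph{Points in good position in $\mathbb P^2$},
Zero-dimensional schemes (Ravello, 1992),
de Gruyter, Berlin, 1994, 213--229.

\bibitem{js}
C.~J. Jacob and R.~Sebastian,
\emph{Linear systems on blow-ups of Hirzebruch surfaces},
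arXiv:2601.21958.

\bibitem{kol}
J.~Koll\'ar,
\emph{Rational curves on algebraic varieties},
Ergeb. Math. Grenzgeb. (3) 32, Springer, Berlin, 1996.

\bibitem{luv}
A.~Laface, L.~Ugaglia and M.~Vilches,
\emph{Equivalent conjectures on blowing-ups of $\mathbb P^2$},
J. Algebra \textbf{695} (2026), 432--445.
Our numbering and comments refer to arXiv:2405.07716.

\bibitem{nag}
M.~Nagata,
\emph{On rational surfaces, II},
Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\bibitem{oai}
OpenAI,
\emph{Nagata's conjecture for plane curves},
preprint, September 2026.

\bibitem{tev}
J.~Tevelev,
\emph{On OpenAI's proof of the Nagata conjecture},
arXiv:2610.30050.

\end{thebibliography}

\end{document}
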